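\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,a4}

\newtheorem{teoIntro}{Theorem}
\newtheorem{coroIntro}[teoIntro]{Corollary}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[teo]{Remark}

\newcommand{\mc}{\mathbb{C}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ov}{\overline}
\newcommand{\bt}{\mathbin{\widetilde{\otimes}}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\DeclareMathOperator{\Rees}{Rees}
\DeclareMathOperator{\Hom}{Hom}

\title[Quantum moduli algebras by reduction at $q=1$]{Noetherianity and finite generation of \\ quantum moduli algebras by reduction at $q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

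\begin{document}

\begin{abstract}
We give a short proof of a theorem of Baseilhac, Faitg and Roche: for any complex semisimple Lie algebra, the quantum graph algebra and the quantum moduli algebra of a surface with boundary are finitely generated Noetherian domains. We set $q=1$ separately in each piece of a filtration by finite-dimensional spaces. This sends one-sided ideals and subalgebras to ideals and subalgebras of a commutative ring, and it preserves strict inclusions. The theorem then follows from Hilbert's basis theorem and from his finiteness theorem for invariants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}
Fix a complex semisimple Lie algebra $\mathfrak g$, with simply connected group $G$. Let $\Sigma_{g,n}^\circ$ be the oriented surface of genus $g$ with $n$ punctures and one boundary circle. The representations of its fundamental group in $G$ form the variety $G^{2g+n}$. Combinatorial quantization, due to Alekseev--Grosse--Schomerus \cite{AGS} and Buffenoir--Roche \cite{BuR}, replaces the functions on this variety by the \emph{graph algebra} $\Ll_{g,n}$, a module-algebra over the quantum group $U_q=U_q(\mathfrak g)$. Its invariant elements form the \emph{quantum moduli algebra} $\Ll_{g,n}^{U_q}$, which quantizes the character variety.

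Baseilhac, Faitg and Roche \cite{BFR} proved that both algebras are finitely generated Noetherian domains. The case $g=0$ had been settled in \cite{BR1,BR2}. For skein algebras, such results had been obtained in \cite{Bu,PS,LY} when $\mathfrak g=\mathfrak{sl}_2$, and finite generation in \cite{FS} when $\mathfrak g=\mathfrak{sl}_3$.

The proof in \cite{BFR} is the only one we know in full generality, and it has three separate parts. For the Noetherianity of $\Ll_{g,n}$, the algebras $\Ll_{0,1}$, $\Ll_{1,0}$ and $\Ll_{g,n}$ are degenerated in turn along filtrations by weights, until the commutation relations between generators become triangular. For the invariants, a Hilbert--Nagata theorem for module-algebras is established. For the absence of zero divisors, the Alekseev morphism is constructed and shown to be injective, and its target is analyzed with the De Concini--Kac filtration. The Alekseev morphism is also the tool used at roots of unity in \cite{BFR2}.

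Here one argument replaces all three parts. It computes no commutation relation, it treats all $g$ and $n$ at once, and it assumes no ring-theoretic property of $U_q$ or of the quantized coordinate algebra $\Oo_q$.

The ingredients are classical, and only their use for this theorem is claimed as new. That $\Ll_{g,n}$ and $\Ll_{g,n}^{U_q}$ deform commutative algebras is the starting point of the subject; see \cite{FR,BFK,BBJ}, and especially \cite{RS}, where a variant of the moduli algebra is specialized at $q=1$. The reduction of $U_q$-modules at $q=1$ goes back to Lusztig \cite{Lu}. Lifting properties from the special fibre of an algebra to its generic fibre is a known technique: see \cite[\S 8]{ATV} for Noetherianity of graded algebras, and \cite{BVO,PVO} for filtered algebras over valued fields. Proposition \ref{transfer} is an instance of it. Finally, filtrations built from the Peter--Weyl decomposition already serve to study the invariants in \cite{BR2,BFR}.

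\subsection{Summary of results}
The ground field is $\Bbbk=\mc(q^{1/D})$, where $q$ is an indeterminate and $D$ is defined in \S\ref{secLie}. By Noetherian we mean left and right Noetherian. The following statement contains \cite[Th.\,1]{BFR}.

\begin{teoIntro}[Theorem \ref{main}]\label{mainIntro}
For every $\mathfrak g$ and all $g,n\geq 0$:
\\1. $\Ll_{g,n}$ is a finitely generated Noetherian domain.
\\2. $\Ll_{g,n}^{U_q}$ is a finitely generated Noetherian domain.
\end{teoIntro}

Let us describe the proof. The product of $\Ll_{g,n}$ is the product of $\Oo_q^{\otimes(2g+n)}$ preceded by a finite string of $R$-matrices. We use two features of this string: it preserves the Peter--Weyl components, and it equals the identity at $q=1$. By the first, $\Ll_{g,n}$ has an algebra filtration by finite-dimensional spaces $\Ff_d$. By the second, $\Ll_{g,n}$ reduces to $\Oo(G^{2g+n})$ at $q=1$, so it is a domain. To a subspace $W\subset\Ll_{g,n}$ we attach
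\[ \Rees(W)=\bigoplus_{d\geq 0}\ov{W\cap\Ff_d}\;t^d\ \subset\ \Oo(G^{2g+n})[t], \]
where the bar denotes reduction at $q=1$. Reduction does not change the dimension of a finite-dimensional space, so $\Rees$ preserves strict inclusions. Hence a subalgebra $B$ is Noetherian and finitely generated as soon as the commutative algebra $\Rees(B)$ is finitely generated. Now $\Rees(\Ll_{g,n})$ is generated in degree $1$, and $\Rees(\Ll_{g,n}^{U_q})$ is its algebra of $G$-invariants.

From quantum group theory the proof needs two textbook facts, stated as (Q1) and (Q2) in \S\ref{secUq}. From \cite{BFR} it takes only the construction of the algebras.

The surface $\Sigma_{g,n}$ obtained by capping the boundary with a disk corresponds to a quantum reduction $\Ll_{g,n}^{\mathrm{qr}}$ of $\Ll_{g,n}$. As in \cite{BFR}, Theorem \ref{mainIntro} has the following consequence.

\begin{coroIntro}[Corollary \ref{closed}]
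The algebra $\Ll_{g,n}^{\mathrm{qr}}$ is finitely generated and Noetherian.
\end{coroIntro}

A separate result, \cite[Th.\,2]{BFR}, identifies $\Ll_{g,n}$ and $\Ll_{g,n}^{U_q}$ with the stated skein algebra and the skein algebra of $\Sigma_{g,n}^\circ$. We neither use nor reprove it; it carries Theorem \ref{mainIntro} over to those algebras.

\section{Preliminaries}

\subsection{Semisimple Lie algebras}\label{secLie}
Let $\alpha_1,\dots,\alpha_r$ be the simple roots of $\mathfrak g$ and $\varpi_1,\dots,\varpi_r$ the fundamental weights. We write $Q$, $P$ and $P_+$ for the root lattice, the weight lattice and the set of dominant weights. The invariant form is normalized by $(\alpha,\alpha)=2$ for the short roots of each simple factor. Let $D$ be the least positive integer with $DP\subset Q$. Then $(P,P)\subset D^{-1}\mathbb Z$.

Since $G$ is connected, the algebra $\Oo(G^m)$ of regular functions on $G^m$ is a domain for every $m$. We will use Hilbert's finiteness theorem \cite[Th.\,1.1]{MFK}:
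\begin{itemize}
\item[(H)] If $G$ acts rationally by automorphisms on a finitely generated commutative $\mc$-algebra, then the subalgebra of invariants is finitely generated.
\end{itemize}

\subsection{Lattices and filtrations of algebras}
Put $\hbar=q^{1/D}-1$, and let $A\subset\Bbbk$ be the ring of rational functions with no pole at $q^{1/D}=1$. It is a discrete valuation ring, with maximal ideal $\hbar A$ and residue field $\mc$.

A \emph{lattice} $M_A$ in a $\Bbbk$-vector space $M$ is the $A$-span of a basis. Lattices induce lattices in direct sums and tensor products, and also in duals and spaces of linear maps when the dimensions are finite. We put $\ov M=M_A/\hbar M_A$, and we denote by $\ov x$ the class of $x\in M_A$. The \emph{reduction} of a subspace $W\subset M$ is the $\mc$-vector space
\[ \ov W=\{\,\ov x \mid x\in W\cap M_A\,\}\subset\ov M. \]

\begin{lem}\label{dimension}
If $W$ is finite-dimensional, then $\dim_\mc\ov W=\dim_\Bbbk W$.
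\end{lem}
\begin{proof}
The $A$-module $W\cap M_A$ lies in the $A$-span of finitely many basis vectors, so it is free of finite rank. It spans $W$ over $\Bbbk$, so this rank is $\dim_\Bbbk W$. The kernel of $W\cap M_A\to\ov W$ is $W\cap\hbar M_A=\hbar(W\cap M_A)$.
\end{proof}

Now let $L$ be a $\Bbbk$-algebra with a lattice $L_A$ which is an $A$-subalgebra. Let $\Ff_0\subset\Ff_1\subset\cdots$ be a \emph{finite-dimensional filtration} of $L$. This means that the $\Ff_d$ are finite-dimensional subspaces with union $L$, that $1\in\Ff_0$, and that $\Ff_d\Ff_e\subset\Ff_{d+e}$. For a subspace $W\subset L$ put
\[ \Rees(W)=\bigoplus_{d\geq 0}\ov{W\cap\Ff_d}\;t^d\ \subset\ \ov L[t]. \]
This operation is monotone in $W$, and it has two further properties:
\begin{gather}
\Rees(W)\Rees(W')\subset\Rees(WW'),\label{mult}\\
W'\subsetneq W\ \Longrightarrow\ \Rees(W')\subsetneq\Rees(W).\label{strict}
\end{gather}
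The first holds because $\Ff_d\Ff_e\subset\Ff_{d+e}$ and $\ov x\,\ov y=\ov{xy}$ for $x,y\in L_A$. For the second, choose $d$ with $W'\cap\Ff_d\neq W\cap\Ff_d$. These two spaces have different dimensions, and by Lemma \ref{dimension} so do their reductions. Note that by \eqref{mult}, $\Rees(B)$ is a graded subalgebra of $\ov L[t]$ whenever $B$ is a subalgebra of $L$.

\begin{prop}\label{transfer}
Assume that $\ov L$ is a commutative domain. Let $B\subset L$ be a subalgebra such that the $\mc$-algebra $\Rees(B)$ is finitely generated. Then $B$ is a finitely generated Noetherian domain.
\end{prop}
\begin{proof}
Let $x,y\in L$ be non-zero. After multiplying them by powers of $\hbar$, we may assume that they belong to $L_A\setminus\hbar L_A$. Then $\ov{xy}=\ov x\,\ov y\neq 0$, so $xy\neq 0$. Thus $L$ and $B$ are domains.

If $I$ is a left or right ideal of $B$, then by \eqref{mult} $\Rees(I)$ is an ideal of the commutative ring $\Rees(B)$. This ring is Noetherian by Hilbert's basis theorem. So by \eqref{strict}, $B$ has no infinite strictly increasing chain of left ideals, and none of right ideals.

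Finally, choose finitely many homogeneous generators $\ov{b_i}\,t^{d_i}$ of $\Rees(B)$, with $b_i\in B\cap\Ff_{d_i}\cap L_A$. Let $B'\subset B$ be the $\Bbbk$-subalgebra generated by the $b_i$. The algebra $\Rees(B')$ contains all the $\ov{b_i}\,t^{d_i}$, so it equals $\Rees(B)$. By \eqref{strict}, $B'=B$.
\end{proof}

\begin{remark}
The filtration is what makes \eqref{strict} true. Take $L=\Bbbk[x]$ with the lattice $A[x]$ and the filtration by degree. The proper ideal $I=(1-\hbar x)$ satisfies $\ov I=\ov L$, whereas $\Rees(I)=t\Rees(L)$.
\end{remark}

\subsection{Quantum group $U_q(\mathfrak g)$ and $R$-matrix}\label{secUq}
For a root $\beta$ put $q_\beta=q^{(\beta,\beta)/2}$ and $[k]_\beta=(q_\beta^k-q_\beta^{-k})/(q_\beta-q_\beta^{-1})$. The element $[k]_\beta$ lies in $A$ and reduces to $k$, so it is a unit of $A$ when $k\neq 0$.

The Hopf algebra $U_q$ is generated over $\Bbbk$ by $E_i$, $F_i$ ($1\leq i\leq r$) and group-like elements $K_\mu$ ($\mu\in P$), subject to the Drinfeld--Jimbo relations. With $K_i=K_{\alpha_i}$, the coproduct and antipode satisfy
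\begin{equation}\label{hopf}
\begin{array}{ll}
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\quad & S(E_i)=-E_iK_i^{-1},\\[.2em]
\Delta(F_i)=F_i\otimes 1+K_i^{-1}\otimes F_i,\quad & S(F_i)=-K_iF_i.
\end{array}
\end{equation}
Let $\Cc$ be the category of finite-dimensional $U_q$-modules of type $1$. Such a module is the sum of its weight spaces, and $K_\mu$ acts by $q^{(\mu,\nu)}$ in weight $\nu\in P$. For a vector $w$ of weight $\nu$ we have
\begin{equation}\label{EF}
(E_iF_j-F_jE_i)w=\delta_{ij}\,[(\nu,\alpha_i^\vee)]_{\alpha_i}\,w.
\end{equation}
Here are the two facts that we quote.
\begin{itemize}
\item[(Q1)] \cite[Ch.\,5]{Ja} The category $\Cc$ is semisimple. Its simple objects are the highest weight modules $V_\lambda$, $\lambda\in P_+$. Each $V_\lambda$ has only scalar endomorphisms, and has the same character as the simple $G$-module of highest weight $\lambda$.
\item[(Q2)] \cite[Th.\,8.3.9 and \S 10.1]{CP} For $V,W\in\Cc$, the $R$-matrix acts on $V\otimes W$ by
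\[ R=\Theta\ \prod_{\beta>0}\ \sum_{k\geq 0}q_\beta^{k(k-1)/2}\,\frac{(q_\beta-q_\beta^{-1})^k}{[k]_\beta!}\;E_\beta^k\otimes F_\beta^k, \]
and it satisfies $(\Delta\otimes\mathrm{id})(R)=R_{13}R_{23}$ and $(\mathrm{id}\otimes\Delta)(R)=R_{13}R_{12}$. Here $\Theta$ multiplies a tensor product of vectors of weights $\mu$ and $\nu$ by $q^{(\mu,\nu)}$, the positive roots are taken in a suitable order, and only finitely many terms act non-trivially. The root vectors $E_\beta$, $F_\beta$ are obtained from the $E_i$, $F_i$ by iterating Lusztig's automorphisms $T_j$.
\end{itemize}

A lattice in $V\in\Cc$ is \emph{admissible} if it is spanned by weight vectors and stable under all the $E_i$ and $F_i$. Each $K_\mu$ then preserves the lattice and induces the identity on $\ov V$. By \eqref{EF} and the $q$-Serre relations, the operators induced on $\ov V$ by $E_i$ and $F_i$, together with the weight grading, satisfy Serre's presentation of $\mathfrak g$. So $\ov V$ is a $G$-module, with the same character as $V$. By \eqref{hopf}, direct sums, tensor products and duals of admissible lattices are admissible, and these operations commute with $V\mapsto\ov V$.

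If $v_\lambda\in V_\lambda$ is a highest weight vector, the $A$-span of the vectors $F_{i_1}\cdots F_{i_k}v_\lambda$ is an admissible lattice. Indeed, only finitely many of these weight vectors are non-zero, they span $V_\lambda$, and stability under $E_i$ follows from \eqref{EF} by induction on $k$. We always give $V_\lambda$ this lattice. By (Q1), $\ov{V_\lambda}$ is the simple $G$-module of highest weight $\lambda$. Comparing characters, we see that for any $V$ with an admissible lattice,
\begin{equation}\label{multiplicities}
V_\lambda\text{ has the same multiplicity in }V\text{ as }\ov{V_\lambda}\text{ has in }\ov V.
\end{equation}

\begin{lem}\label{modules}
Let $V,W\in\Cc$ be endowed with admissible lattices.
\\1. The operators $R^{\pm1}$ preserve $V_A\otimes_AW_A$ and induce the identity on $\ov V\otimes\ov W$.
\\2. We have $\ov{\Hom_{U_q}(V,W)}=\Hom_G(\ov V,\ov W)$ inside $\Hom_\mc(\ov V,\ov W)$.
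\end{lem}
\begin{proof}
1. The formulas defining the $T_j$ involve only signs, powers of $q$ and inverses of quantum factorials, all of which lie in $A$. So the root vectors belong to the $A$-algebra generated by the $E_i$, $F_i$, $K_\mu$, and they preserve admissible lattices. In (Q2), the coefficients with $k\geq 1$ lie in $\hbar A$, and $\Theta$ acts diagonally by elements of $1+\hbar A$. Hence the matrix of $R$ in a basis of the lattice is congruent to the identity modulo $\hbar$. Its determinant is then a unit of $A$, so the same holds for $R^{-1}$.

2. The reduction of a $U_q$-linear map commutes with the Chevalley generators of $\mathfrak g$, which gives the inclusion $\subset$. The two sides have the same dimension by Lemma \ref{dimension} and \eqref{multiplicities}.
\end{proof}

\subsection{Quantized coordinate algebra $\Oo_q$}
For $V\in\Cc$, $v\in V$ and $f\in V^*$, let $\phi^f_v$ be the linear form $u\mapsto f(uv)$ on $U_q$. These matrix coefficients span the algebra $\Oo_q$, whose product is
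\[ \phi^f_v\star\phi^l_w=\phi^{f\otimes l}_{v\otimes w}. \]
By (Q1) and Burnside's theorem we have the Peter--Weyl decomposition
\[ \Oo_q=\bigoplus_{\lambda\in P_+}C(\lambda),\qquad C(\lambda)=V_\lambda^*\otimes V_\lambda, \]
where $f\otimes v$ is identified with $\phi^f_v$. The lattices of the $V_\lambda$ thus define a lattice $\Oo_A\subset\Oo_q$. The classical Peter--Weyl decomposition identifies its reduction $\bigoplus_\lambda\ov{V_\lambda}^{\,*}\otimes\ov{V_\lambda}$ with the vector space $\Oo(G)$.

\begin{lem}\label{Oq}
The lattice $\Oo_A$ is a subalgebra for $\star$, and $\star$ reduces to the usual product of $\Oo(G)$.
\end{lem}
\begin{proof}
The unit $\phi^1_1\in C(0)$ lies in $\Oo_A$. Let $V=V_\lambda\otimes V_\mu$, and choose a direct sum $W$ of modules $V_\nu$ with a $G$-isomorphism $\ov V\to\ov W$. By Lemma \ref{modules}, this isomorphism is the reduction of a $U_q$-linear map $\theta\colon V\to W$ with $\theta(V_A)\subset W_A$. The determinant of $\theta$ in bases of the lattices is a unit, so $\theta(V_A)=W_A$. If $v$ and $f$ belong to the lattices of $V$ and $V^*$, it follows that
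\[ \phi^f_v=\phi^{f\circ\theta^{-1}}_{\theta(v)}\in\Oo_A. \]
The reduction of this element is the function $a\mapsto\ov f\bigl(\ov\theta^{\,-1}(a\,\ov\theta(\ov v))\bigr)=\ov f(a\ov v)$ on $G$. Taking pure tensors for $v$ and $f$ gives both claims.
\end{proof}

\section{The graph algebra $\Ll_{g,n}$}

\subsection{Definition of $\Ll_{g,n}$}\label{secDef}
We recall the construction in the form given in \cite[\S\S 3--4]{BFR}. The algebra $U_q\otimes U_q$ acts on $\Oo_q$ on the right by
\[ \bigl(\varphi\cdot(x\otimes y)\bigr)(u)=\varphi\bigl(xuS(y)\bigr). \]
If $C(\lambda)$ is viewed as the linear dual of $V_\lambda\otimes V_\lambda^*$, this action is the transpose of the left action of $x\otimes y$. Accordingly, for $\bl=(\lambda_1,\dots,\lambda_k)\in P_+^k$ we write
\begin{equation}\label{blocks}
\begin{gathered}
C(\bl)=C(\lambda_1)\otimes\dots\otimes C(\lambda_k)=\Hom_\Bbbk\bigl(N(\bl),\Bbbk\bigr),\\
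N(\bl)=V_{\lambda_1}\otimes V_{\lambda_1}^*\otimes\dots\otimes V_{\lambda_k}\otimes V_{\lambda_k}^*.
\end{gathered}
\end{equation}
For $i\neq j$ in $\{1,\dots,2k\}$, let $R_{ij}$ be the $R$-matrix acting in the $i$-th and $j$-th factors of $N(\bl)$. By transposition, it acts on the right on $\Oo_q^{\otimes k}=\bigoplus_{\bl}C(\bl)$. An \emph{$R$-word} is a finite product of operators $R_{ij}^{\pm1}$.

Let $B=\Oo_q^{\otimes k}$ and $B'=\Oo_q^{\otimes l}$ be endowed with some products, and let $\chi$ be an $R$-word on $B'\otimes B$. We denote by $B\otimes^\chi B'$ the space $B\otimes B'$ with the product
\begin{equation}\label{twisted}
(a\otimes a')(b\otimes b')=\sum_s ab_s\otimes a'_sb',\qquad\text{where }\ \sum_s a'_s\otimes b_s=(a'\otimes b)\cdot\chi.
\end{equation}
The braided tensor product $B\bt B'$ is the case $\chi=(\Delta_{2l}\otimes\Delta_{2k})(R_{21})$, where $\Delta_j\colon U_q\to U_q^{\otimes j}$ is the iterated coproduct. This $\chi$ is an $R$-word by the formulas for the coproducts of $R$ in (Q2).

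\begin{defi}\label{defLgn}
The algebra $\Ll_{0,1}$ is the space $\Oo_q$ with the product $\varphi\psi=\star\bigl((\varphi\otimes\psi)\cdot R_{32}R_{42}\bigr)$. The algebra $\Ll_{1,0}$ is $\Ll_{0,1}\otimes^\gamma\Ll_{0,1}$, with $\gamma=R_{32}R_{31}R_{42}R_{14}^{-1}$. In general,
\[ \Ll_{g,n}=\Ll_{1,0}^{\bt g}\bt\Ll_{0,1}^{\bt n}. \]
\end{defi}

From now on $m=2g+n$, so that $\Ll_{g,n}=\Oo_q^{\otimes m}$ as a vector space. It is part of the construction that $\Ll_{g,n}$ is associative, with the same unit as $\Oo_q^{\otimes m}$, and that it is a right $U_q$-module-algebra for the action $\mathrm{coad}^r(u)(x)=x\cdot\Delta_{2m}(u)$. On $C(\bl)$ this action is the transpose of the action of $U_q$ on $N(\bl)$. Hence the subalgebra of invariant elements is
\begin{equation}\label{invariants}
\Ll_{g,n}^{U_q}=\bigoplus_{\bl\in P_+^m}\Hom_{U_q}\bigl(N(\bl),\Bbbk\bigr).
\end{equation}

We retain one thing about the product: there is an $R$-word $J$ on $\Oo_q^{\otimes m}\otimes\Oo_q^{\otimes m}$ such that
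\begin{equation}\label{word}
xy=\star\bigl((x\otimes y)\cdot J\bigr)\qquad\text{for all }x,y\in\Ll_{g,n},
\end{equation}
where $\star$ is the componentwise product of $\Oo_q^{\otimes m}$. Indeed, this is true for $\Ll_{0,1}$ by definition. If it is true for $B$ and $B'$, then it is true for $B\otimes^\chi B'$: in \eqref{twisted} one applies first $\chi$, then the words of $B$ and $B'$, and finally $\star$.

\subsection{Reduction of $\Ll_{g,n}$ at $q=1$}
We give $\Ll_{g,n}$ the lattice $\Ll_A=\Oo_A^{\otimes m}$, whose reduction is $\Oo(G^m)$ as a vector space. On each $C(\bl)$, it is dual to the admissible lattice of $N(\bl)$. The group $G$ acts on $\Oo(G^m)$ by simultaneous conjugation, and on $\ov{C(\bl)}$ this is the transpose of its action on $\ov{N(\bl)}$.

Let $X=V_0\oplus V_{\varpi_1}\oplus\dots\oplus V_{\varpi_r}$. For $d\geq 0$, let $P_d$ be the finite set of $\lambda\in P_+$ such that $V_\lambda$ occurs in $X^{\otimes d}$, and put
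\[ C_d=\bigoplus_{\lambda\in P_d}C(\lambda),\qquad\Ff_d=C_d^{\otimes m}=\bigoplus_{\bl\in P_d^m}C(\bl). \]
Thus $C_d$ is the span of the matrix coefficients of $X^{\otimes d}$. By \eqref{multiplicities}, $\ov{C_d}$ is the span of the matrix coefficients of $\ov X^{\otimes d}$.

\begin{prop}\label{reduction}
1. The lattice $\Ll_A$ is an $A$-subalgebra of $\Ll_{g,n}$, and its reduction is the commutative algebra $\Oo(G^m)$.
\\2. The spaces $\Ff_d$ form a finite-dimensional filtration of $\Ll_{g,n}$, and the algebra $\Rees(\Ll_{g,n})$ is generated by $\ov{\Ff_1}\,t$.
\\3. We have $\Rees\bigl(\Ll_{g,n}^{U_q}\bigr)=\Rees(\Ll_{g,n})^G$, where $G$ fixes $t$.
\end{prop}
\begin{proof}
1. By item 1 of Lemma \ref{modules} and \eqref{blocks}, every $R$-word preserves $\Ll_A\otimes_A\Ll_A$ and reduces to the identity. The claim follows from \eqref{word} and Lemma \ref{Oq}.

2. The sets $P_d$ increase because $X$ contains $V_0$. They exhaust $P_+$ because $V_\lambda$, for $\lambda=\sum_ik_i\varpi_i$, occurs in $\bigotimes_iV_{\varpi_i}^{\otimes k_i}$. Also $\Ff_0=\Bbbk 1$. Since matrix coefficients multiply by tensor product, we have $C_d\star C_e=C_{d+e}$, and likewise $\ov{C_d}=(\ov{C_1})^d$ in $\Oo(G)$. An $R$-word preserves each summand $C(\bl)\otimes C(\bl')$, so it preserves $\Ff_d\otimes\Ff_e$. Then \eqref{word} gives $\Ff_d\Ff_e\subset\Ff_{d+e}$. Finally $\ov{\Ff_d}=\ov{C_d}^{\,\otimes m}=(\ov{\Ff_1})^d$ in $\Oo(G^m)$, which is the last claim.

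3. By \eqref{invariants} and item 2 of Lemma \ref{modules}, for every $d$ we have
\[ \ov{\Ll_{g,n}^{U_q}\cap\Ff_d}=\bigoplus_{\bl\in P_d^m}\Hom_G\bigl(\ov{N(\bl)},\mc\bigr)=\bigl(\,\ov{\Ff_d}\,\bigr)^G.\qedhere \]
\end{proof}

\subsection{Noetherianity and finiteness of $\Ll_{g,n}$ and $\Ll_{g,n}^{U_q}$}

\begin{teo}\label{main}
The algebras $\Ll_{g,n}$ and $\Ll_{g,n}^{U_q}$ are finitely generated Noetherian domains.
\end{teo}
\begin{proof}
By Proposition \ref{reduction}, the reduction of $\Ll_{g,n}$ is the commutative domain $\Oo(G^m)$, and $\Rees(\Ll_{g,n})$ is finitely generated. The group $G$ acts rationally on the latter algebra by automorphisms, so $\Rees(\Ll_{g,n}^{U_q})=\Rees(\Ll_{g,n})^G$ is finitely generated by (H). Now apply Proposition \ref{transfer} with $L=\Ll_{g,n}$, first to $B=\Ll_{g,n}$ and then to $B=\Ll_{g,n}^{U_q}$.
\end{proof}

\begin{remark}
The proof also locates generators. The algebra $\Ll_{g,n}$ is generated by $\Ff_1$. If the classical ring of invariants $\Rees(\Ll_{g,n})^G$ is generated in degrees at most $\delta$, then $\Ll_{g,n}^{U_q}$ is generated by the invariant elements of $\Ff_\delta$.
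\end{remark}

\begin{remark}
For $g=0$ the two algebras have forms over $\mc(q)$ \cite{BR1}. The theorem holds for any form $B_0$ over a subfield of $\Bbbk$. Indeed, $B_0$ is a subring of $B_0\otimes\Bbbk$, extension of scalars preserves strict inclusions of ideals and of subalgebras, and finitely many elements of $B_0\otimes\Bbbk$ involve only finitely many elements of $B_0$.
\end{remark}

\section{The case of surfaces without boundary}
We include the passage from $\Sigma_{g,n}^\circ$ to $\Sigma_{g,n}$ for completeness. It is essentially the argument of \cite[\S 7]{BFR}.

Let $U_q$ act on $\Ll_{g,n}$ on the left through $\mathrm{coad}^r\circ S^{-1}$. This does not change the invariant elements, and it makes $\Ll_{g,n}$ a direct sum of objects of $\Cc$. Let $U_q^{\mathrm{lf}}\subset U_q$ be the subalgebra of elements that are locally finite for the adjoint action; it contains the center of $U_q$. The quantum reduction is defined in \cite[\S 7]{BFR}, following \cite{VV}, as
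\[ \Ll_{g,n}^{\mathrm{qr}}=(\Ll_{g,n}/I)^{U_q^{\mathrm{lf}}},\qquad\text{with product }\ (x+I)(y+I)=xy+I. \]
Here $I$ is the $U_q$-stable left ideal generated by the image of the augmentation ideal of $U_q^{\mathrm{lf}}$ under the quantum moment map. Its precise form plays no role below.

\begin{cor}\label{closed}
The algebra $\Ll_{g,n}^{\mathrm{qr}}$ is finitely generated and Noetherian.
\end{cor}
\begin{proof}
By Theorem \ref{main}, it suffices to show that the algebra morphism $\Ll_{g,n}^{U_q}\to\Ll_{g,n}^{\mathrm{qr}}$, $x\mapsto x+I$, is onto. The quantum Harish-Chandra theorem \cite[Ch.\,6]{Ja} implies that the $V_\lambda$ have pairwise distinct central characters. So for each $\lambda\neq 0$ there is a central element $z$ with $\varepsilon(z)=0$ which acts on $V_\lambda$ by a non-zero scalar. An element $y\in\Ll_{g,n}^{\mathrm{qr}}$ is killed by $z$, so its isotypic component of type $V_\lambda$ in $\Ll_{g,n}/I$ vanishes. Hence $y$ is $U_q$-invariant. By complete reducibility, it lifts to an invariant element of $\Ll_{g,n}$.
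\end{proof}

\begin{thebibliography}{BFR2}

\bibitem[AGS]{AGS} A.~Yu.~Alekseev, H.~Grosse, V.~Schomerus, \emph{Combinatorial quantization of the Hamiltonian Chern--Simons theory I, II}, Comm. Math. Phys. 172 (1995), 317--358, and 174 (1996), 561--604.

\bibitem[ATV]{ATV} M.~Artin, J.~Tate, M.~Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, in: The Grothendieck Festschrift I, Progr. Math. 86, Birkh\"auser, 1990, 33--85.

\bibitem[BVO]{BVO} C.~Baetica, F.~Van Oystaeyen, \emph{Valuation extensions of filtered and graded algebras}, Comm. Algebra 34 (2006), 829--840.

\bibitem[BFR]{BFR} S.~Baseilhac, M.~Faitg, P.~Roche, \emph{Noetherian and affine properties of quantum moduli and $\mathfrak g$-skein algebras}, arXiv:2302.00396.

\bibitem[BFR2]{BFR2} S.~Baseilhac, M.~Faitg, P.~Roche, \emph{On the structure and representations of quantum graph algebras at roots of unity}, arXiv:2601.08789.

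\bibitem[BR1]{BR1} S.~Baseilhac, P.~Roche, \emph{Unrestricted quantum moduli algebras I: the case of punctured spheres}, SIGMA 18 (2022), paper 025.

\bibitem[BR2]{BR2} S.~Baseilhac, P.~Roche, \emph{Unrestricted quantum moduli algebras II: Noetherianity and simple fraction rings at roots of $1$}, SIGMA 20 (2024), arXiv:2106.04136.

\bibitem[BBJ]{BBJ} D.~Ben-Zvi, A.~Brochier, D.~Jordan, \emph{Integrating quantum groups over surfaces}, J. Topol. 11 (2018), 874--917.

\bibitem[BuR]{BuR} E.~Buffenoir, P.~Roche, \emph{Two dimensional lattice gauge theory based on a quantum group}, Comm. Math. Phys. 170 (1995), 669--698.

\bibitem[Bu]{Bu} D.~Bullock, \emph{A finite set of generators for the Kauffman bracket skein algebra}, Math. Z. 231 (1999), 91--101.

\bibitem[BFK]{BFK} D.~Bullock, C.~Frohman, J.~Kania-Bartoszy\'nska, \emph{Topological interpretations of lattice gauge field theory}, Comm. Math. Phys. 198 (1998), 47--81.

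\bibitem[CP]{CP} V.~Chari, A.~Pressley, \emph{A guide to quantum groups}, Cambridge University Press, 1994.

\bibitem[FR]{FR} V.~V.~Fock, A.~A.~Rosly, \emph{Poisson structure on moduli of flat connections on Riemann surfaces and $r$-matrix}, arXiv:math/9802054.

\bibitem[FS]{FS} C.~Frohman, A.~S.~Sikora, \emph{$SU(3)$-skein algebras and webs on surfaces}, Math. Z. 300 (2022), 33--56.

\bibitem[Ja]{Ja} J.~C.~Jantzen, \emph{Lectures on quantum groups}, Grad. Stud. Math. 6, Amer. Math. Soc., 1996.

\bibitem[LY]{LY} T.~T.~Q.~L\^e, T.~Yu, \emph{Quantum traces and embeddings of stated skein algebras into quantum tori}, Selecta Math. 28 (2022), paper 66.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Quantum deformations of certain simple modules over enveloping algebras}, Adv. Math. 70 (1988), 237--249.

\bibitem[MFK]{MFK} D.~Mumford, J.~Fogarty, F.~Kirwan, \emph{Geometric invariant theory}, 3rd ed., Springer, 1994.

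\bibitem[PVO]{PVO} T.~Petit, F.~Van Oystaeyen, \emph{Good reduction of good filtrations at places}, Algebr. Represent. Theory 9 (2006), 201--216.

\bibitem[PS]{PS} J.~H.~Przytycki, A.~S.~Sikora, \emph{Skein algebras of surfaces}, Trans. Amer. Math. Soc. 371 (2019), 1309--1332.

\bibitem[RS]{RS} P.~Roche, A.~Szenes, \emph{Trace functionals on non-commutative deformations of moduli spaces of flat connections}, Adv. Math. 168 (2002), 133--192.

\bibitem[VV]{VV} M.~Varagnolo, E.~Vasserot, \emph{Double affine Hecke algebras at roots of unity}, Represent. Theory 14 (2010), 510--600.

\end{thebibliography}

\end{document}
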